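\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
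\newcommand{\g}{\mathrm{g}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title[Shintani Lifts of Nearly Meromorphic Forms]{Shintani Lifts of Nearly Meromorphic Modular Forms in Signature $(2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zemel found the Fourier expansion of the Shintani lift of nearly holomorphic elliptic modular forms. We extend it to forms with arbitrary poles on modular curves, and to cuspidal forms with poles of any order along special divisors in every signature $(2,n)$. It follows that the cycle integrals of meromorphic cusp forms of weight at least $n$ with logarithmic poles generate mock modular forms of depth at most $n$. The lift attains this bound for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an even lattice of signature $(2,n)$ with quadratic form $Q$, and let $\Dc$ be its Hermitian domain, whose points are isotropic lines $\Cb Z$. A vector of negative norm cuts out a \emph{special divisor} in $\Dc$. A vector $\lambda$ of positive norm determines a copy $c_{\lambda}\subseteq\Dc$ of real hyperbolic $n$-space, and a modular form $f$ of weight $k$ for an arithmetic group $\Gamma$ has the \emph{cycle integral}
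\begin{equation} \label{cycle}
\Tr_{\lambda}(f):=\big(4Q(\lambda)\big)^{-n/2}\int_{\Gamma_{\lambda}\backslash c_{\lambda}}f(Z)(\lambda,Z)^{k}ds,
\end{equation}
with $ds$ the Riemannian volume. For $n=1$ this is the classical integral of a form of weight $2k$ along a geodesic. The cycle integrals of a holomorphic cusp form generate a modular form of weight $k+1-\frac{n}{2}$, a result that goes back to Shintani \cite{Sn} and Oda \cite{Od}.

The Siegel threefold shows what happens when $f$ has poles. Take $L=II_{2,2}\oplus\Zb\mu$ with $Q(\mu)=-1$ and $\Gamma=\operatorname{Sp}_{4}(\Zb)/\{\pm1\}$, and let $\Tr_{d}$ be the sum of $\Tr_{\lambda}$ over the classes of $\lambda\in L^{*}$ with $4Q(\lambda)=d$. If $\chi_{10}$ and $\chi_{12}$ are Igusa's cusp forms \cite{Ig}, then $\chi_{12}^{2}/\chi_{10}$ has a double pole along the Humbert surface of discriminant 1. The cycles with odd $d$ avoid this surface, and the other integrals are regularized in Proposition \ref{trace}. Let $\Delta$ be the discriminant function and $H(d)$ the Hurwitz class number, and write $q=\e(\tau):=e^{2\pi i\tau}$ and $v=\Im\tau$ for $\tau$ in the upper half-plane $\Hc$.

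\begin{thm} \label{Siegel}
There is a constant $c\neq0$ such that \[\sum_{d>0}\Tr_{d}\big(\chi_{12}^{2}/\chi_{10}\big)q^{d}+c\,\Delta(4\tau)\sum_{d\geq0}H(d)q^{d}\] is a holomorphic modular form of weight $\frac{27}{2}$ and level 4 in Kohnen's plus space.
\end{thm}

For $n=1$ there are many results of this kind. Duke, Imamo\u{g}lu and T\'{o}th \cite{DIT} treated the $j$-function, and regularized theta lifts were applied to weakly holomorphic and harmonic forms in \cite{BFI} and \cite{ANS}. Li and Zemel \cite[Theorem 4.3]{LZ} computed the lift of every nearly holomorphic form of non-negative weight, allowing poles at the cusps only; see \cite{DK} for a recent application. Poles inside $\Hc$ were allowed in \cite{BFIL} for differentials of the third kind, and in \cite[Theorem 1.6]{ABS} for meromorphic cusp forms of positive weight. For $n\geq2$, rationality and duality theorems for cycle integrals of meromorphic forms appear in \cite{ADKS} and \cite{Ki}, but we know of no computation of the lift of a form with poles.

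We generalize the theorem of Li and Zemel to \emph{nearly meromorphic} forms, which are polynomials with meromorphic coefficients in $\frac{1}{y}$ or in its higher-dimensional analogues. Theorem \ref{curves} gives the Fourier expansion for $n=1$ with no restriction on the poles, in $\Hc$ or at the cusps. Theorem \ref{main} gives it for every $n$, for cuspidal forms of any depth with poles of any order along special divisors. Each polar divisor contributes, through an explicit operator, the lifts of the Laurent coefficients of $f$ along it.

This recursion on $n$ has a simple solution when $f$ is meromorphic with \emph{logarithmic poles}. By this we mean that $f$ is locally a sum of holomorphic functions divided by products $\prod_{\mu\in S}(\mu,Z)$, each $S$ being linearly independent. Let $\Ac$ be the set of vectors with $Q(\mu)=-1$ that define the polar divisors. The residue $f_{\mu}$ from Section \ref{Laurent} is a form of the same kind for $\mu^{\perp}$, with poles along the induced set $\Ac_{\mu}$. Let $\Ac^{(r)}$ consist of the sequences $\uu=(u_{1},\dots,u_{r})$ with $u_{1}\in\Ac$, $u_{2}\in\Ac_{u_{1}}$, and so on. Write $f_{\uu}$ for the iterated residue and $\lambda_{\uu}$ for the projection of $\lambda$ to $\uu^{\perp}$, and set $M_{0}:=1$ and
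\[M_{r}(x_{1},\dots,x_{r}):=\int_{1<w_{1}<\dots<w_{r}}\prod_{j=1}^{r}x_{j}e^{-\pi x_{j}^{2}w_{j}^{2}}dw_{j}.\]
In positive dimension we put $\Tr_{\lambda}:=0$ if $Q(\lambda)\leq0$. In dimension 0 we put $\Tr_{\lambda}(f):=f(Z)(\lambda,Z)^{k}/|\Gamma_{\lambda}|$ for all $\lambda$.

We use the notion of higher depth due to Zagier and Zwegers. Holomorphic modular forms on finite index subgroups of $\operatorname{Mp}_{2}(\Zb)$ have \emph{mock depth} 0. A smooth modular form $F$ has mock depth at most $d$ if $L_{\tau}F:=-2iv^{2}\partial_{\overline{\tau}}F$ is a finite sum $\sum_{j}v^{\kappa_{j}}\overline{\theta_{j}}F_{j}$, where $\theta_{j}$ is a holomorphic modular form of weight $\kappa_{j}$ and $F_{j}$ has mock depth at most $d-1$.

\begin{thm} \label{logpoles}
Let $f$ be a cuspidal meromorphic modular form of weight $k\geq n$ with logarithmic poles along special divisors. For $h\in L^{*}/L$, the $h$-component of its Shintani lift is
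\begin{equation} \label{flags}
\sum_{r=0}^{n}\pi^{r}\sum_{\uu\in\Gamma\backslash\Ac^{(r)}}\ \sum_{\lambda\in\Gamma_{\uu}\backslash(L+h)}\Tr_{\lambda_{\uu}}(f_{\uu})M_{r}\big(\sqrt{v}(\lambda,u_{1}),\dots,\sqrt{v}(\lambda,u_{r})\big)q^{Q(\lambda)},
\end{equation}
where the terms with the same values of $Q(\lambda)$ and the $(\lambda,u_{j})$ are summed first. This function has weight $k+1-\frac{n}{2}$ and mock depth at most $n$. For every $n$ there are $L$, $\Gamma$, $h$, and $f$ for which its mock depth is exactly $n$.
\end{thm}

The term $r=0$ is the generating series of the cycle integrals of $f$.

\begin{rmk}
One would like a formula with no condition at the boundary in every dimension. We obtain this only for $n=1$. For $n\geq2$ the cuspidality of $f$ is used throughout, and polar divisors that are not special are not treated.
\end{rmk}

The proof of Theorem \ref{main} rests on the heat equation of the Gaussian. Together with a residue formula, it gives a differential equation in $v$ for each Fourier coefficient, and the cycle integral is the constant of integration. The lowering operator involved, and its action on theta kernels, appear in \cite{Ze}. The use of rapidly decaying iterated anti-derivatives comes from \cite{LZ}. Integrals like $M_{r}$ are familiar from the generalized error functions of \cite{ABMP} and \cite{Na}, which Funke and Kudla \cite{FK} obtain by a similar induction over the faces of a chain.

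Section \ref{LatMF} defines the forms and their lifts. Section \ref{SpecFunc} contains the residue formula and the special functions. In Section \ref{NMMF} we regularize the traces, state the two expansions, deduce Theorems \ref{Siegel} and \ref{logpoles}, and evaluate the orbital integrals.

\section{Lattices and Modular Forms \label{LatMF}}

\subsection{Differential Operators}

Let $V$ be a rational quadratic space of signature $(2,n)$, with $(\lambda,\lambda)=2Q(\lambda)$. We allow $n=0$, where our inductions end. Fix a component $\widetilde{\Dc}$ of $\{Z\in V_{\Cb}\mid Q(Z)=0,\ (Z,\overline{Z})>0\}$, let $G\subseteq\operatorname{O}(V_{\Rb})$ be its stabilizer, and set $\Dc:=\widetilde{\Dc}/\Cb^{\times}$. Let $L\subseteq V$ be an even lattice, let $\Gamma\subseteq G\cap\operatorname{SO}(L)$ be a subgroup of finite index acting trivially on $L^{*}/L$, and set $Y:=\Gamma\backslash\Dc$. Integrals over quotients are taken in the orbifold sense, so we may assume that $\Gamma$ is neat when convenient.

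A \emph{frame} consists of $Z\in\widetilde{\Dc}$ and $W=\overline{Z}$ with $(Z,W)=1$, and of an orthogonal basis $e_{1},\dots,e_{n}$ of their real orthogonal complement with $Q(e_{i})=-1$. We identify the set of frames with $G$. For $\lambda\in V_{\Rb}$ set $\xi_{\lambda}:=\big((\lambda,e_{i})\big)_{i}\in\Rb^{n}$. At the frame $g$ we have
\begin{equation} \label{major}
|(\lambda,Z)|^{2}=Q(\lambda)+\tfrac{1}{4}|\xi_{\lambda}|^{2}\qquad\text{and}\qquad Q(\lambda)+\tfrac{1}{2}|\xi_{\lambda}|^{2}\gg\|\lambda\|^{2}/\|g\|^{2}.
\end{equation}
If $Q(\lambda)>0$ then $c_{\lambda}$ is the locus $\xi_{\lambda}=0$. Each frame gives global coordinates
\begin{equation} \label{HC}
(t_{1},\dots,t_{n})\mapsto Z+\textstyle\sum_{i}t_{i}e_{i}+\big(\sum_{i}t_{i}^{2}\big)W
\end{equation}
on $\Dc$. We use the invariant metric that equals $4\sum_{i}|dt_{i}|^{2}$ at $t=0$, and omit its volume form from the notation.

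A function of \emph{weight} $k\in\Zb$ is a function on $\widetilde{\Dc}$ that is homogeneous of degree $-k$, and we view it also as a function on $G$. Define left-invariant complex vector fields on $G$ by
\[L_{i}Z=0,\qquad L_{i}W=e_{i},\qquad L_{i}e_{j}=2\delta_{ij}Z,\qquad R_{i}:=\overline{L_{i}}.\]
The operator $\Lc:=\frac{1}{4}\sum_{i}L_{i}^{2}$ lowers the weight by 2. For a smooth function $\phi$ on $\Rb^{n}$ with Laplacian $\nabla^{2}\phi$, the definitions give
\begin{equation} \label{Laplace}
\Lc\big[(\lambda,Z)^{k-2}\phi(\xi_{\lambda})\big]=(\lambda,Z)^{k}(\nabla^{2}\phi)(\xi_{\lambda}).
\end{equation}
For $n=1$ we have $\Dc=\Hc$ with the measure $\frac{dxdy}{y^{2}}$. Our weight $k$ is then the classical weight $2k$, and $\Lc=L_{z}^{2}$ for $L_{z}=-2iy^{2}\partial_{\overline{z}}$.

\subsection{Special Divisors and Cusps}

An \emph{arrangement} is a finite union $\Ac=-\Ac$ of $\Gamma$-orbits of vectors $\mu\in V_{\Rb}$ that span rational lines and satisfy $Q(\mu)=-1$. The divisor $\Dc_{\mu}$ given by $(\mu,Z)=0$ is the domain of $\mu^{\perp}$. The other divisors cut out an arrangement $\Ac_{\mu}\subseteq\mu^{\perp}$ on it, and we set $Y_{\mu}:=\Gamma_{\mu}\backslash\Dc_{\mu}$.

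For an isotropic vector $\ell\in V_{\Rb}$, the normalization $(Z,\ell)=1$ identifies $\Dc$ with the tube domain of the points $z=x+iy$ with $y$ in a cone $C\subseteq\ell^{\perp}/\Rb\ell$. Set $r_{j}:=\partial_{z_{j}}\log Q(y)$. A $\Gamma$-invariant function $f$ of weight $k$ is \emph{nearly meromorphic} of \emph{depth} at most $p$ if \[f=\sum_{|\alpha|\leq p}f_{\alpha}(z)r^{\alpha}\] with the $f_{\alpha}$ meromorphic and having their poles along some arrangement $\Ac$. As in \cite{Sh}, this does not depend on $\ell$. Since $r_{j}=(\partial_{z_{j}}Z,\overline{Z})/(Z,\overline{Z})$, the operator $\Lc$ acts as a constant coefficient Laplacian in $r$. It thus lowers the depth by 2.

We call $f$ \emph{cuspidal} if for every rational $\ell$, every rational $0\neq w\in\overline{C}$, and almost every $y\in C$, each $f_{\alpha}(x+iy+itw)$ tends to 0 uniformly in $x$ as $t\to\infty$. This condition is empty if $V$ is anisotropic, and $\Lc$ preserves it.

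To use this condition, take $\Gamma$ neat. Only finitely many hyperplanes $\mu^{\perp}$ with $\mu\in\Ac\cap\ell^{\perp}$ meet a given rational polyhedral cone inside $C$ (see \cite{Lo}). Hence there is a smooth toroidal compactification $X$ of $Y$, as in \cite{AMRT}, none of whose cones is cut by these hyperplanes. Every point of $X$ has a chart with coordinates $\e(z_{1}),\dots,\e(z_{s}),z_{s+1},\dots,z_{n}$. The $z_{j}$ are affine coordinates on a tube domain if $s>0$, and are those of Equation \eqref{HC} if $s=0$.

In a small chart, $\Ac$ is given by finitely many linear forms $\mathfrak{l}_{j}$ in $z_{s+1},\dots,z_{n}$. Indeed, near the stratum of a cone $\sigma$ the norm $Q(y)$ is large, which excludes the divisors with $(\mu,\ell)\neq0$. On the other divisors we have $(\mu,y)=0$, and this forces $\mu\perp\sigma$ because $\mu$ does not change sign on $\sigma$. Considering Laurent expansions, we see that $f$ is cuspidal if and only if the $f_{\alpha}$ vanish along the boundary divisors, i.e., in every chart
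\begin{equation} \label{chart}
f_{\alpha}=\e(z_{1}+\dots+z_{s})\cdot(\text{holomorphic})\Big/\prod_{j}\mathfrak{l}_{j}^{a}\qquad\text{for some }a\geq0.
\end{equation}

\subsection{Principal Values, Theta Functions, and Lifts}

Let $F\not\equiv0$ be holomorphic and let $\psi$ be a test form. By \cite{HL}, the principal value $\lim_{\epsilon\to0}\int_{|F|>\epsilon}\psi/F$ exists, depends only on $\psi/F$, and vanishes on holomorphic derivatives. For a monomial $F$ it can be taken one variable at a time. All our integrals over complex manifolds are principal values.

Let $\Sc$ be the space of smooth functions on $G$ all of whose left-invariant derivatives decay faster than any power of $\|g\|$. Smooth semi-algebraic functions on $G$ and their derivatives grow polynomially. They therefore multiply $\Sc$ into itself, and in semi-algebraic global coordinates $\Dc\subseteq\Cb^{n}$ the functions on $\Dc$ that lie in $\Sc$ extend by zero to Schwartz functions. We call a function \emph{tame} if it is a finite sum of Poincar\'{e} series over $\Gamma$ of functions
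\begin{equation} \label{seed}
\psi\Big/\prod_{\mu\in S}(\mu,Z)^{a},\qquad\psi\in\Sc,\quad S\subseteq\Ac\text{ a basis of a negative definite subspace}.
\end{equation}
In the coordinates \eqref{HC} centered on $\bigcap_{\mu\in S}\Dc_{\mu}$, the denominators are independent linear forms. So the integral of \eqref{seed} exists and is continuous in $\psi$, and we define the integral over $Y$ of a tame function of weight 0 by unfolding. It is the limit of the integrals against compactly supported cutoffs that exhaust $Y$ and have uniformly bounded derivatives, hence it is independent of all choices.

For $k\in\Zb$ set
\[\g_{v}(\xi):=v^{n/2}e^{-\pi v|\xi|^{2}}\qquad\text{and}\qquad\varphi_{k}(\lambda,v):=(\lambda,Z)^{k}\g_{v}(\xi_{\lambda}).\]
A \emph{shell} of norm $m$ is a $\Gamma$-invariant set $\Lambda$ of non-zero vectors with $Q(\lambda)=m$ in some lattice in $V$. The main example is $L_{m,h}:=\{0\neq\lambda\in L+h\mid Q(\lambda)=m\}$.

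\begin{lem} \label{tame}
Let $f$ be cuspidal and nearly meromorphic, let $\Lambda$ be a shell of norm $m$, and take $k\in\Zb$. If $m<0$, enlarge $\Ac$ to contain the divisors of the vectors in $\Lambda$. Then $f$ is tame, and so is any derivative of $f$ times any derivative of $\sum_{\lambda\in\Lambda}\varphi_{k}(\lambda,v)$. The numerators can be chosen to depend smoothly on $v$, and to decay rapidly in $\Sc$ as $v\to\infty$ if $m\leq0$.
\end{lem}

\begin{proof}
Take a smooth partition of unity on $X$ subordinate to finitely many charts, and lift it to $\Dc$ using cutoffs in $x_{1},\dots,x_{s}$. On each support $\|g\|$ is bounded by a polynomial in $y_{1},\dots,y_{s}$, so Equation \eqref{chart} yields numerators in $\Sc$. Partial fractions reduce $\prod_{j}\mathfrak{l}_{j}^{-a}$ to products of independent linear forms. Their zero sets meet in $\Dc$, so the associated vectors span a negative definite space. Hence $f$ is tame.

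Finitely many $\lambda\in\Lambda$ have a divisor that meets the chart, and these contribute powers of the $\mathfrak{l}_{j}$. The others satisfy $|(\lambda,Z)|\gg\|g\|^{-N}$ on the support, uniformly in $\lambda$. For $m\geq0$ this follows from Equation \eqref{major}. For $m<0$ it holds because $|(\lambda,Z)|$ is at least a constant times the distance to the divisor, which lies outside the chart. By Equation \eqref{major}, the sum over these $\lambda$ and its derivatives grow polynomially. Finally, $|\xi_{\lambda}|^{2}\gg\|g\|^{-2}$ if $m\leq0$. In this case the estimates gain a factor $e^{-cv/\|g\|^{2}}\ll_{M}\|g\|^{2M}v^{-M}$ for $v\geq1$.
\end{proof}

For $f$ of weight $k\in\Zb$ we can therefore define the \emph{orbital integral}
\[\Oc_{\Lambda}(f)=\Oc_{\Lambda}(f,v):=\int_{Y}f\sum_{\lambda\in\Lambda}\varphi_{k}(\lambda,v).\]
If $k\geq0$ then by \cite[Theorem 4.1]{Bo} the series $\Theta_{k,L,h}:=\sum_{\lambda\in L+h}\varphi_{k}(\lambda,v)q^{Q(\lambda)}$ are the components of a modular form in $\tau$, of weight $k+1-\frac{n}{2}$ for the Weil representation $\rho_{L}$. The same then holds for the \emph{Shintani lift}
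\begin{equation} \label{liftdef}
\Ic_{k,L,h}(\tau,f):=\int_{Y}f\,\Theta_{k,L,h}=\delta_{k,0}\delta_{h,0}v^{n/2}\int_{Y}f+\sum_{m\in\Zb+Q(h)}\Oc_{L_{m,h}}(f,v)q^{m}.
\end{equation}
By Equation \eqref{major}, it is bounded by a power of $v+\frac{1}{v}$. For $n=1$ the kernel is the one used in \cite{LZ}.

\section{Residues and Special Functions \label{SpecFunc}}

\subsection{Laurent Coefficients \label{Laurent}}

Fix $\mu\in\Ac$. For a smooth function $\psi$ on $G$, let $\psi[t]$ be the formal series $\sum_{j}R_{n}^{j}\psi\cdot t^{j}/j!$, restricted to the frames with $e_{n}=\mu$. This operation is multiplicative, and
\begin{equation} \label{flow}
Z[t]=Z+t\mu+t^{2}W,\quad W[t]=W,\quad e_{n}[t]=\mu+2tW,\quad e_{i}[t]=e_{i}\text{ for }i<n.
\end{equation}
In particular $(\mu,Z)[t]=-2t$, so the operation extends to tame functions and gives Laurent series. We define the \emph{Laurent coefficients} and the \emph{residue} of $f$ by
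\[f[t]=\sum_{j}f_{\mu,j}t^{j},\qquad(L_{n}f)[t]=\sum_{j}f^{*}_{\mu,j}t^{j},\qquad f_{\mu}:=f_{\mu,-1}.\]
Set $\Rc:=-\frac{1}{2}\sum_{i}(\mu,e_{i})R_{i}$. As $(\mu,e_{i})[t]=-2\delta_{in}$, we have
\begin{equation} \label{ddt}
(\Rc\Phi)[t]=\tfrac{d}{dt}\Phi[t]\qquad\text{and}\qquad(\overline{\Rc}\Phi)[t]=(L_{n}\Phi)[t].
\end{equation}

\begin{lem} \label{inherit}
If $f$ is cuspidal and nearly meromorphic of weight $k$, then $f_{\mu,j}$ and $f^{*}_{\mu,j}$ are cuspidal and nearly meromorphic for $\Gamma_{\mu}$, of weights $k+j$ and $k+j-1$.
\end{lem}

\begin{proof}
By Equation \eqref{ddt}, for large $a$ they are constant multiples of the restrictions to $\Dc_{\mu}$ of $\Rc^{a+j}\big((\mu,Z)^{a}f\big)$ and $\Rc^{a+j}\big((\mu,Z)^{a}\overline{\Rc}f\big)$. We have $\Rc Z=\mu-(\mu,W)Z-(\mu,Z)W$ and $\Rc W=0$. Thus $\Rc$ and $\overline{\Rc}$ are algebraic vector fields on the variety of pairs of isotropic vectors with $(Z,W)=1$. On a tube domain they act as differential operators in $(z,r)$ with polynomial coefficients. They therefore preserve near meromorphicity, as well as the exponential decay given by Equation \eqref{chart}.
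\end{proof}

\begin{prop} \label{residue}
Let $\Phi_{1},\dots,\Phi_{n}$ be tame functions such that $\mathcal{X}=\sum_{i}\Phi_{i}L_{i}$ descends to a vector field on $\Dc$. Then \[\int_{Y}\sum_{i}L_{i}\Phi_{i}=-2\pi\sum_{\mu\in\Gamma\backslash\Ac}\int_{Y_{\mu}}\Res_{t=0}\Phi_{n}[t].\]
\end{prop}

\begin{proof}
The residue of a Poincar\'{e} series of a function \eqref{seed} is a finite sum of such series for $\Gamma_{\mu}$. By unfolding and continuity we may thus work on $\Dc$, with $\Phi_{i}$ as in \eqref{seed} and of compact support. Choose coordinates $z_{j}$ in which the $\Dc_{\mu}$ with $\mu\in S$ are coordinate hyperplanes, and let $\rho$ be the volume density. The integrand is the divergence $\rho^{-1}\sum_{j}\partial_{\overline{z}_{j}}(\rho\,\mathcal{X}\overline{z}_{j})$. The Cauchy--Pompeiu formula evaluates its integral as $-\pi\sum_{j}T_{j}(\mathcal{X}\overline{z}_{j})$, where for large $a$ \[T_{j}(\Phi):=\int_{z_{j}=0}\frac{\partial_{z_{j}}^{a-1}(z_{j}^{a}\rho\Phi)}{(a-1)!}\prod_{i\neq j}dx_{i}dy_{i}.\] The functional $T_{j}$ vanishes on multiples of $\overline{z}_{j}$ and on divergences of fields of type $(1,0)$.

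Write $z_{j}=u\zeta$ with $\zeta=(\mu,Z)$ and $u$ a non-vanishing holomorphic function of $Z$. We claim that every $\Phi$ of weight 1 with such poles and support satisfies
\begin{equation} \label{compare}
T_{j}(\overline{u}\Phi)=-2\int_{\Dc_{\mu}}\Res_{t=0}\Phi[t].
\end{equation}
Both sides vanish for $\Phi=\Rc\Phi'$. On the right this follows from Equation \eqref{ddt}. On the left it holds because the divergence of $\overline{u}\Phi'\Rc$ is $\overline{u}\Rc\Phi'-n\overline{\zeta}\overline{u}\Phi'$. Since $\Rc\zeta=-2(1+|\zeta|^{2})$, subtracting such terms reduces us to a simple pole along $\Dc_{\mu}$. The left side is then the integral of $\zeta\Phi$ against $|u|^{2}\rho\prod_{i\neq j}dx_{i}dy_{i}$, a density that does not depend on the coordinates. At the origin of the coordinates \eqref{HC} with $e_{n}=\mu$ we have $u=-\frac{1}{2}$ and $\rho=4^{n}$, so this density is the volume of $\Dc_{\mu}$. As $\zeta\Phi$ restricts to $-2\Res_{t=0}\Phi[t]$, the claim follows.

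Apply Equation \eqref{compare} to $\Phi=\mathcal{X}\overline{\zeta}=\sum_{i}(\mu,e_{i})\Phi_{i}$, for which $\Phi[t]=-2\Phi_{n}[t]$. Each divisor then contributes $-4\pi\int\Res_{t=0}\Phi_{n}[t]$, and it is counted twice in $\Ac$.
\end{proof}

\subsection{Polynomials and Anti-Derivatives}

For $k\in\Zb$ we define polynomials $P_{k,j}$ and $P^{*}_{k,j}$ in $x$, $s$, and $v$ by
\begin{equation} \label{pols}
\begin{split} \sum_{j\geq0}P_{k,j}(x,s,v)u^{j}&=4\pi v(x+2su)(1+xu+su^{2})^{k-1}e^{-4\pi vsu(x+su)}, \\ \sum_{j\geq0}P^{*}_{k,j}(x,s,v)u^{j}&=(1+xu+su^{2})^{k-2}e^{-4\pi vsu(x+su)}. \end{split}
\end{equation}
For example, $P_{k,0}=4\pi vx$ and $P_{k,1}=4\pi v\big(2s+(k-1)x^{2}-4\pi vsx^{2}\big)$.

Suppose that a smooth function $\phi(v)$ has an asymptotic expansion at $\infty$ in the functions $v^{j/2}(\log v)^{i}$, with $j\in\Zb$ bounded above and $i\geq0$ bounded. Let $\Jc\phi$ be the solution of $-4\pi v^{2}\partial_{v}\Jc\phi=\phi$ whose expansion, which is of the same type, has no constant term. Then $\Jc^{b}1=\frac{1}{(4\pi v)^{b}b!}$, while for rapidly decaying $\phi$ we have
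\[\Jc^{b+1}\phi(v)=\frac{1}{(4\pi)^{b+1}b!}\int_{v}^{\infty}\Big(\frac{1}{v}-\frac{1}{t}\Big)^{b}\phi(t)\frac{dt}{t^{2}}.\]

\subsection{Integrals Arising from Cusps}

In this subsection $n=1$, and $\g_{v}(\xi)=\sqrt{v}e^{-\pi v\xi^{2}}$ is viewed as an entire function. For $\nu\in\Rb$ and $\kappa\in\Zb$ we fix a primitive $E_{\nu,\kappa}$ of $\e(\nu u)u^{\kappa-1}$ on $\{u\neq0\mid\Im u\geq0\}$ as follows. For $\nu=0$ it is $u^{\kappa}/\kappa$, or $\log(-iu)$ if $\kappa=0$. For $\nu\neq0$ and $\kappa\geq1$ it is a polynomial times $\e(\nu u)$. For $\nu\neq0$ and $\kappa\leq0$ its limits at $\pm\infty$ add up to 0. When $\nu>0$ this is the primitive that vanishes at $i\infty$. For $a>0$ set
\[I_{k}(a,v):=\int_{\Rb}(\xi+ia)^{k}\log\big(1-\tfrac{i\xi}{a}\big)\g_{v}(\xi)d\xi,\qquad J_{l}(a,v):=\int_{\Rb}\sgn(\omega)\omega^{l}\g_{v}(\omega-ia)d\omega.\]
These play the roles of the functions $I_{k}-\tilde{\Omega}_{k}$ and $J_{l}$ of \cite{LZ}. If a function of $T$ equals a polynomial plus a multiple of $\log T$ plus $o(1)$ as $T\to\infty$, then its \emph{constant term} is that of the polynomial.

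\begin{lem} \label{cuspint}
For $k,l\geq0$ and $\nu\leq0$, the constant term of \[\int_{\Rb}(\xi+ia)^{l}E_{\nu,k-l}\big(\tfrac{T}{a}(\xi+ia)\big)\g_{v}(\xi)d\xi\] is $I_{k}(a,v)$ if $\nu=0$ and $l=k$, is $-\pi i\frac{(2\pi i\nu)^{l-k}}{(l-k)!}J_{l}(a,v)$ if $\nu<0$ and $l\geq k$, and is 0 otherwise.
\end{lem}

\begin{proof}
The case $\nu=0$ is immediate. For $\nu<0$ we move the path so that $\omega=\xi+ia$ is real. This is allowed because the singularity at $\omega=0$ is at most logarithmic. If $l<k$ then we obtain powers of $T$ times Fourier transforms of Schwartz functions at $-\nu T/a$, which tend to 0. If $l\geq k$, closing the path in the lower half-plane gives $E_{\nu,k-l}(\pm\infty)=\mp\pi i\frac{(2\pi i\nu)^{l-k}}{(l-k)!}$. For $T\geq a$ we have \[|\omega^{l}E_{\nu,k-l}(T\omega/a)|\ll|\omega|^{k}+|\omega|^{l}\big(1+\big|\log|\omega|\big|\big),\] so dominated convergence applies.
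\end{proof}

\section{Nearly Meromorphic Modular Forms \label{NMMF}}

\subsection{Regularized Traces}

Let $n\geq1$, and let $f$ be cuspidal and nearly meromorphic of weight $k\in\Zb$. The cycle $c_{\lambda}$ meets $\Dc_{\mu}$ exactly when $(\lambda,\mu)=0$. To cover this case we spread the cycle over a thin tube and take a finite part.

\begin{prop} \label{trace}
Let $\Lambda$ be a shell of norm $m>0$, and let $\phi$ be a radial Schwartz function on $\Rb^{n}$. As $\epsilon\to0^{+}$, the integral \[\int_{Y}f\sum_{\lambda\in\Lambda}(\lambda,Z)^{k}\epsilon^{-n}\phi(\xi_{\lambda}/\epsilon)\] has an asymptotic Laurent expansion in $\epsilon$. Its constant term is $\Tr_{\Lambda}(f)\int_{\Rb^{n}}\phi$, for a number $\Tr_{\Lambda}(f)$ that is independent of $\phi$. If $c_{\lambda}$ avoids the poles of $f$, then $\Tr_{\lambda}(f):=\Tr_{\Gamma\lambda}(f)$ is the absolutely convergent integral \eqref{cycle}.
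\end{prop}

\begin{proof}
The non-zero values of $|(\lambda,\mu)|$ with $\lambda\in\Lambda$ and $\mu\in\Ac$ are bounded below. Moreover, \[|(\lambda,\mu)|\leq2|(\lambda,Z)||(\mu,Z)|+|\xi_{\lambda}|\sqrt{1+|(\mu,Z)|^{2}}.\] Hence there is $\delta>0$ such that $|(\mu,Z)|\geq\delta$ whenever $|\xi_{\lambda}|\leq\delta$ and $(\lambda,\mu)\neq0$. We multiply each summand by a smooth cutoff to the tube $|\xi_{\lambda}|\leq\delta$, which changes the integral by $O(\epsilon^{M})$ for all $M$.

Now unfold, replacing $f$ by a function \eqref{seed}, and collect the $\lambda$ with a given set $S'=S\cap\lambda^{\perp}$. The factors with $\mu\notin S'$ can be moved to the numerator. The resulting numerator decays rapidly in $\Sc$ as $\|\lambda\|\to\infty$, since $\|\lambda\|\ll\|g\|$ on the tube. Each of these $\lambda$ is carried to a fixed one by an element of $G$ of norm $O(\|\lambda\|)$ that fixes $S'$. After translating and summing, we are left with one $\lambda$ and one function \eqref{seed} with $S\subseteq\lambda^{\perp}$.

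Scale $Z$ to be $\lambda+i(\alpha+i\beta)$ with $\alpha,\beta\in\lambda^{\perp}$ real. Then $(\alpha,\beta)=0$ and $Q(\alpha)=m+Q(\beta)>0$, and $\alpha$ lies in a fixed half of the light cone. Let $z=x+iy$ be the projection of $\alpha+i\beta$ to a maximal negative definite subspace of $\lambda^{\perp}$ that contains $S$. This gives semi-algebraic global coordinates on $\Dc$, and the denominators may be taken to be powers of the coordinates. By Equation \eqref{major} we have $|\xi_{\lambda}|^{2}=-4mQ(\beta)/Q(\alpha)$. As $\beta$ is the unique vector in $\alpha^{\perp}$ with projection $y$, this equals $B_{z}(y)$ for a positive definite form $B_{z}$ that is smooth and semi-algebraic in $z$.

Write $\phi(\xi)=\tilde{\phi}(|\xi|^{2})$ and replace $y$ by $\epsilon y$. The numerator becomes $\psi(x+i\epsilon y)\tilde{\phi}\big(B_{x+i\epsilon y}(y)\big)$, a smooth function of $\epsilon\in[0,1]$ with values in the Schwartz space of $\Rb^{2n}$. The principal value of $z_{j}^{-a}$ becomes a constant multiple of \[\big(\partial_{x_{j}}-i\epsilon^{-1}\partial_{y_{j}}\big)^{a-1}(x_{j}+i\epsilon y_{j})^{-1}.\] The tempered distribution $(x+i\epsilon y)^{-1}$ is also smooth in $\epsilon\in[0,1]$, because its Fourier transform in $x$ is $-2\pi i\sgn(y)\mathbf{1}_{\{\hat{x}y>0\}}e^{-2\pi\epsilon\hat{x}y}$. Taylor's formula now gives the expansion.

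The constant term is a radial tempered distribution in $\phi$. Replacing $\phi$ by $\rho^{-n}\phi(\xi/\rho)$ only rescales $\epsilon$, so this distribution is homogeneous of degree 0 and hence constant. If the cycles avoid the poles then every $S'$ is empty. The last assertion then follows because, to first order, $|\xi_{\lambda}|$ is $2\sqrt{m}$ times the distance to $c_{\lambda}$.
\end{proof}

Set $\Tr_{\Lambda}(f):=0$ if $m\leq0$. For $m<0$ we instead have a trace over special divisors. With $a=2\sqrt{|m|}$ and $\mu=2\lambda/a$, it is
\begin{equation} \label{Ndef}
\Nc_{\Lambda}(f):=\pi(-a)^{k-2}v^{n/2}e^{-\pi a^{2}v}\sum_{\lambda\in\Gamma\backslash\Lambda}\int_{Y_{\mu}}\big(4\pi a^{2}vf_{\mu,-k}+f^{*}_{\mu,1-k}\big).
\end{equation}
Set $\Nc_{\Lambda}(f):=0$ if $m\geq0$.

For $\mu\in\Ac$ and $x\in\Rb$, let $\Lambda(\mu,x)$ be the set of non-zero projections to $\mu^{\perp}$ of the $\lambda\in\Lambda$ with $(\lambda,\mu)=x$. It is a shell of norm $m+\frac{x^{2}}{4}$ for $\Gamma_{\mu}$. The \emph{polar term} is
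\begin{equation} \label{Pdef}
\begin{split} \Pc_{\Lambda}(f):=\frac{\pi\sqrt{v}}{2}\sum_{\mu\in\Gamma\backslash\Ac}\sum_{x}e^{-\pi x^{2}v}\sum_{j\geq0}\Big[&P_{k,j}(x,\mathbf{s},v)\Oc_{\Lambda(\mu,x)}(f_{\mu,-1-j}) \\ &+P^{*}_{k,j}(x,\mathbf{s},v)\Oc_{\Lambda(\mu,x)}(f^{*}_{\mu,-1-j})\Big], \end{split}
\end{equation}
where $\mathbf{s}:=m+\frac{x^{2}}{4}+\frac{n-1}{8\pi v}-\frac{1}{4\pi}\partial_{v}$, and the powers of $\mathbf{s}$ act before the multiplication by powers of $v$. The sums over $\mu$ and $j$ are finite.

\subsection{Traces on Curves \label{curvedef}}

For $n=1$ we drop cuspidality and allow poles at arbitrary points. As in \cite{LZ}, identify $\lambda$ with the real polynomial $\lambda(z)=(\lambda,Z(z))$ of discriminant $4Q(\lambda)$, so that $\xi_{\lambda}(z)=\frac{\lambda(z)}{y}-i\lambda'(z)$. We view $\Gamma$ inside $\operatorname{PSL}_{2}(\Rb)$, and orient $c_{\lambda}$ with $\xi_{\lambda}>0$ on its right.

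Let $f=\sum_{l=0}^{p}f_{l}(z)y^{-l}$ have classical weight $2k\geq0$, with meromorphic $f_{l}$ whose poles lie in finitely many $\Gamma$-orbits. At each cusp $\ell$ we use a coordinate in which $\ell=\infty$ has width $\alpha_{\ell}$, and assume that \[f=\sum_{l=0}^{p}\sum_{\nu\gg-\infty}c_{\ell}(\nu,l)\e(\nu z)y^{-l}\] for large $y$. There $\Theta_{k,L,h}$ is $y^{k+1}$ times a function of $\tau$, up to $O(e^{-cy^{2}})$ (see \cite[Lemma 2.9]{LZ}). So if $Y_{T}$ is $Y$ truncated at height $T$, we can define $\Ic_{k,L,h}(\tau,f)$ as the constant term of $\int_{Y_{T}}f\Theta_{k,L,h}$. This is modular in $\tau$, and it extends the lift of Li and Zemel by \cite[Proposition 4.2]{LZ}.

For $\lambda\neq0$ we define
\begin{equation} \label{Fdef}
F_{\lambda}(z,\xi):=\sum_{l=0}^{p}f_{l}(z)\big(\xi+i\lambda'(z)\big)^{l}\lambda(z)^{k-1-l}=\sum_{j=0}^{p}\frac{(\xi_{\lambda}(z)-\xi)^{j}}{j!}L_{z}^{j}f(z)\lambda(z)^{k-1-j}.
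\end{equation}
The equality is Taylor's formula, since $L_{z}=-\partial/\partial(1/y)$ on such functions. The first expression is meromorphic in $z$. The second one shows that $F_{\lambda}dz$ is equivariant, and that $-\partial_{\xi}$ replaces $f$ by $L_{z}f$. If $\lambda(z)=a(z-r)$ at the cusp $\ell$, then $F_{\lambda}$ has the primitive
\begin{equation} \label{prim}
\sum_{\nu,l}c_{\ell}(\nu,l)\e(\nu r)a^{k-1-l}(\xi+ia)^{l}E_{\nu,k-l}(z-r).
\end{equation}

For $Q(\lambda)>0$ let $\Tr_{\lambda}(f):=\int_{\Gamma_{\lambda}\backslash c_{\lambda}}F_{\lambda}(z,0)dz$. At a pole on $c_{\lambda}$ we average over the two indented paths, as in \cite{BFIL} and \cite{ABS}. At a cusp we stop at a finite height and subtract the boundary value of the primitive \eqref{prim}. Let $\Tr_{m,h}(f)$ be the sum over $\lambda\in\Gamma\backslash L_{m,h}$ if $m>0$, and 0 otherwise. For $w\in\Hc$ set
\[\rho_{w}(\lambda,v):=2\pi i\Res_{z=w}\int_{\frac{2i\lambda(z)}{z-\overline{w}}-i\lambda'(z)}^{\pm\infty}F_{\lambda}(z,\xi)\g_{v}(\xi)d\xi.\]
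The sign is that of $\xi_{\lambda}(w)$, and we average over both signs if $\xi_{\lambda}(w)=0$. This vanishes unless $w$ is a pole of $f$ or a root of $\lambda$.

Finally, set $C_{\ell,m,h}:=0$ for $m<0$. For $m>0$ and $a=2\sqrt{m}$ set
\[C_{\ell,m,h}:=\sum_{r}\bigg[\frac{c_{\ell}(0,k)}{a}I_{k}(a,v)-\pi i\sum_{\nu<0}\sum_{l=k}^{p}c_{\ell}(\nu,l)\e(\nu r)\frac{(2\pi i\nu)^{l-k}}{a^{l+1-k}(l-k)!}J_{l}(a,v)\bigg],\]
where $r$ runs over the classes modulo $\alpha_{\ell}$ with $a(z-r)\in L+h$. For $m=0$ set
\[C_{\ell,0,h}:=\alpha_{\ell}\sum_{l=0}^{p}c_{\ell}(0,l)\operatorname{CT}_{s=0}\bigg[\frac{\sqrt{v}\,\Gamma\big(\frac{l+1+s}{2}\big)}{2(\pi v)^{(l+1+s)/2}}\sum_{\beta}\beta^{k-l-1-s}\bigg],\]
where $\beta$ runs over the positive constant polynomials in $L+h$, and the Hurwitz zeta function is continued analytically.

\subsection{Main Theorems and Consequences}

\begin{thm} \label{main}
Let $n\geq1$, and let $f$ be a cuspidal nearly meromorphic modular form of weight $k\in\Zb$ and depth $p$, with poles of any order along special divisors. Then for every shell $\Lambda$ we have
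\[\Oc_{\Lambda}(f,v)=\sum_{b=0}^{\lfloor p/2\rfloor}\bigg[\frac{\Tr_{\Lambda}(\Lc^{b}f)}{(4\pi v)^{b}b!}+\Jc^{b+1}\Nc_{\Lambda}(\Lc^{b}f)+\Jc^{b+1}\Pc_{\Lambda}(\Lc^{b}f)\bigg].\]
For $k\geq0$, substituting this into Equation \eqref{liftdef} gives the Fourier expansion of the Shintani lift of $f$.
\end{thm}

By Lemma \ref{inherit}, the theorem applies again to the orbital integrals in $\Pc_{\Lambda}$; this is why negative weights are included. After $n$ steps we reach dimension 0, where an orbital integral is a finite sum of values.

\begin{proof}
Proposition \ref{ODE} below states that \[-4\pi v^{2}\partial_{v}\Oc_{\Lambda}(f)=\Oc_{\Lambda}(\Lc f)+\Nc_{\Lambda}(f)+\Pc_{\Lambda}(f).\] The functions $\Oc_{\Lambda}(f)$, $\partial_{v}\Oc_{\Lambda}(f)$, and $\Oc_{\Lambda}(\Lc f)$ have asymptotic expansions in powers of $\sqrt{v}$, and the constant term of the first one is $\Tr_{\Lambda}(f)$. For $m>0$ this is Proposition \ref{trace} with $\epsilon=v^{-1/2}$, and for $m\leq0$ they decay rapidly by Lemma \ref{tame}. As $\Nc_{\Lambda}(f)$ decays rapidly, $\Pc_{\Lambda}(f)$ has such an expansion too. Therefore \[\Oc_{\Lambda}(f)=\Tr_{\Lambda}(f)+\Jc\Oc_{\Lambda}(\Lc f)+\Jc\Nc_{\Lambda}(f)+\Jc\Pc_{\Lambda}(f).\] We iterate this identity until $\Lc^{b}f=0$.
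\end{proof}

\begin{thm} \label{curves}
Let $n=1$ and $k\geq0$, and let $f$ be any form as in Section \ref{curvedef}. Then the coefficient of $q^{m}$ in $\Ic_{k,L,h}(\tau,f)$ is
\[\sum_{b=0}^{\lfloor p/2\rfloor}\frac{\Tr_{m,h}(L_{z}^{2b}f)}{(4\pi v)^{b}b!}+\sum_{w\in\Gamma\backslash\Hc}\frac{1}{|\Gamma_{w}|}\sum_{\lambda\in L_{m,h}}\rho_{w}(\lambda,v)+\sum_{\ell}\big(C_{\ell,m,h}+(-1)^{k}C_{\ell,m,-h}\big),\]
where $\ell$ runs over the cusps of $Y$. If $k$, $m$, and $h$ all vanish, one adds $\sqrt{v}\lim_{T\to\infty}\int_{Y_{T}}f$.
\end{thm}

The proof is given in Section \ref{orbital}. The case where $f$ has no poles in $\Hc$ is the one evaluated in \cite[Theorem 4.3]{LZ}. Corollary 4.4 of that paper has the following counterpart in every dimension.

\begin{cor} \label{nopoles}
If $f$ is cuspidal and nearly holomorphic of depth $p<k$, then \[\Ic_{k,L,h}(\tau,f)=\sum_{b=0}^{\lfloor p/2\rfloor}\sum_{m>0}\frac{\Tr_{L_{m,h}}(\Lc^{b}f)}{(4\pi v)^{b}b!}q^{m}.\]
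\end{cor}

\begin{proof}
There are no polar terms. The two Laurent coefficients in $\Nc_{\Lambda}(\Lc^{b}f)$ can be non-zero only if $k\leq2b\leq p$ and $k\leq2b+1\leq p$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Siegel}]
We first check that $f=\chi_{12}^{2}/\chi_{10}$ is cuspidal. By reduction theory, a rational boundary ray is equivalent to one that pairs a Fourier index $T$ with $c_{1}T(1,0)+c_{2}T(0,1)+c_{3}T(1,-1)$, where $c_{i}\geq0$. A cusp form has order at least $c_{1}+c_{2}+c_{3}$ along it. The form $\chi_{10}$ has exactly this order, as its coefficient at $T=[1,1,1]$ is non-zero. So $f$ has positive order.

The divisor of $\chi_{10}$ is twice the Humbert surface, which is defined by the single orbit $\Ac=\Gamma\mu$. Along $\Dc_{\mu}=\Hc\times\Hc$, the leading coefficients of $\chi_{10}$ and $\chi_{12}$, in orders 2 and 0, are non-zero multiples of $\Delta\otimes\Delta$ (see \cite{Ig}). Hence so is $f_{\mu,-2}$. The reflection in $\mu$ preserves $f$, so $f_{\mu,-1}=0$. Also $f^{*}_{\mu,j}=0$ and $\Nc_{\Lambda}(f)=0$.

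By Corollary \ref{nopoles}, the lift of $f_{\mu,-2}$ for the lattice $II_{2,2}$ is a cusp form $\sum_{m'>0}b(m')q^{m'}$ of weight 12 and level 1. It thus equals $b(1)\Delta$. The vectors of norm 1 form one orbit, with cycle $\{(z,-\overline{z})\}$. So $b(1)$ is a non-zero multiple of the Petersson norm of $\Delta$.

In Equation \eqref{Pdef} we now have $x\in\Zb$ and $j=1$, and $\mathbf{s}$ multiplies the constant $b(m')$ by $m'+\frac{1}{4\pi v}$, where $m'=m+\frac{x^{2}}{4}$. The summand associated with $x$ is
\[2\pi^{2}b(m')v^{3/2}e^{-\pi x^{2}v}\Big(2m'+\frac{1}{2\pi v}+12x^{2}-4\pi vm'x^{2}\Big).\]
With $\beta_{x}(v):=\int_{v}^{\infty}t^{-3/2}e^{-\pi x^{2}t}dt$, differentiation shows that its image under $\Jc$ is
\[-2\pi\sqrt{v}e^{-\pi x^{2}v}\Big(m'-\frac{12}{4\pi v}\Big)b(m')-\frac{11}{4}\beta_{x}(v)b(m').\]
After multiplication by $q^{m}$, the first terms sum to a multiple of the Siegel theta function of $\Zb\mu$ times the image of $\Delta$ under the raising operator. This product is modular by itself, and we discard it.

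Replacing $\tau$ by $4\tau$ and adding the two components, we find that \[\sum_{d>0}\Tr_{d}(f)q^{d}-\frac{11}{4}b(1)\Delta(4\tau)\sum_{x\in\Zb}\beta_{x}(4v)q^{-x^{2}}\] is modular of weight $\frac{27}{2}$ and moderate growth in the plus space. By \cite{HZ}, the series $\sum_{d}H(d)q^{d}+\frac{1}{8\pi}\sum_{x}\beta_{x}(4v)q^{-x^{2}}$ has the same properties in weight $\frac{3}{2}$. The assertion follows with $c=22\pi b(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logpoles}]
Here $\Lc f=0$ and $f^{*}_{\mu,j}=0$, and the only polar coefficient is $f_{\mu}$. It is cuspidal by Lemma \ref{inherit}, and has logarithmic poles. Proposition \ref{ODE} becomes
\begin{equation} \label{shadow}
v^{2}\partial_{v}\Oc_{\Lambda}(f)=-\frac{\pi}{2}v^{3/2}\sum_{\mu\in\Gamma\backslash\Ac}\sum_{x}xe^{-\pi x^{2}v}\Oc_{\Lambda(\mu,x)}(f_{\mu})-\frac{\Nc_{\Lambda}(f)}{4\pi}.
\end{equation}
The last term vanishes unless $k=n=1$. In that case it supplies the summands in which $\lambda$ projects to 0, which account for the first term in the expansion \eqref{liftdef} for $f_{\mu}$. The coset $L+h$ is a finite disjoint union of products of a coset in $\mu^{\perp}$ and a coset in $\Rb\mu$. So $L_{\tau}\Ic_{k,L,h}(\tau,f)$ is a finite linear combination of components of lifts of the $f_{\mu}$, each multiplied by $v^{3/2}\overline{\theta}$ for a unary theta series $\theta=\sum_{x}xq^{x^{2}/4}$. In dimension 0 the lift is a holomorphic binary theta series. The bound on the mock depth follows by induction.

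We prove Equation \eqref{flags} by induction as well, along with a polynomial bound on $\Tr_{L_{m,h}}(f)$ in $m$. Insert the expansion for $f_{\mu}$ into Equation \eqref{shadow}, integrate from $v$ to $\infty$, and write the variable as $vw_{1}^{2}$. This gives Equation \eqref{flags} coefficient by coefficient, the interchanges being justified by $|M_{r}(x)|\leq e^{-\pi|x|^{2}}$. At $v=\frac{1}{m}$, both the $m$\textsuperscript{th} coefficient of the lift and the terms with $r\geq1$ are polynomially bounded in $m$. Hence so is the trace, and the series converges.

For the last assertion, take $L=\Zb^{2+n}$ with $Q=3(a_{1}^{2}+a_{2}^{2}-b_{1}^{2}-\dots-b_{n}^{2})$, take $h=(\frac{1}{3},0,\frac{1}{3},\dots,\frac{1}{3})$, and let $\Gamma$ be neat. Let $\Ac$ be generated by the normalized negative basis vectors $\mu_{1},\dots,\mu_{n}$, whose divisors meet at a point $Z_{0}$. Let $\mathcal{F}$ be the coherent sheaf on $X$ that is generated in each chart by the functions $\e(z_{1}+\dots+z_{s})/\prod_{j\in S}\mathfrak{l}_{j}$ with $\{\mathfrak{l}_{j}\}_{j\in S}$ independent. Let $\mathcal{F}'$ be generated by those with $|S|<n$.

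The quotient $\mathcal{F}/\mathcal{F}'$ is supported on finitely many points of $Y$. We push these sheaves to the Baily--Borel compactification, where the bundle of modular forms is ample. For large $k$, Serre's vanishing theorem provides a cuspidal $f$ with logarithmic poles and any prescribed image in this quotient. We prescribe $1/\prod_{j}(\mu_{j},Z)$ at $Z_{0}$, in a local trivialization, and 0 elsewhere. The $n$-fold residues vanish on $\mathcal{F}'$, so only the signed permutations of the $\mu_{j}$ contribute to the term $r=n$ of Equation \eqref{flags}. Summing over them, we see that this term is a non-zero multiple of $\vartheta E^{n}$, where
\[\vartheta=\sum_{(a_{1},a_{2})\in(\Zb+\frac{1}{3})\times\Zb}(a_{1}+ia_{2})^{k-n}q^{3(a_{1}^{2}+a_{2}^{2})}\neq0,\qquad E=\sum_{x\in2\sqrt{3}(\Zb+\frac{1}{3})}M_{1}(\sqrt{v}x)q^{-x^{2}/4}.\]

Every form of finite mock depth is the restriction to $\sigma=\overline{\tau}$ of a holomorphic function of $(\tau,\sigma)\in\Hc\times(-\Hc)$. Indeed, by induction we can integrate its $\overline{\tau}$-derivative in $\sigma$, and the difference is holomorphic in $\tau$. Fix $\tau$ with $\vartheta(\tau)\neq0$. Let $\Kc$ be the differential field of functions of $\sigma$ generated by $\sqrt{\tau-\sigma}$ and the power series in the $\e(-\sigma/N)$ that converge on $-\Hc$. Say that constants have length 0, and that a function has length at most $d$ if its derivative is a $\Kc$-linear combination of functions of length at most $d-1$.

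Mock depth at most $d$ implies length at most $d$. The substitution $\sigma_{j}=\tau-2ivw_{j}^{2}$ writes the $r$\textsuperscript{th} term of Equation \eqref{flags} as a finite linear combination of $r$-fold iterated integrals of elements of $\Kc$, so it has length at most $r$. It remains to show that $E^{n}$ does not have length at most $n-1$.

We have $E'\in\Kc$. On the ray $\sigma=\tau-2iv$ with $v\to\infty$, a non-zero element of $\Kc$ is $e^{cv}$ times a rational function of $\sqrt{v}$, up to an exponentially small relative error. Up to such an error, $E$ is a non-zero multiple of $\operatorname{erfc}(\sqrt{4\pi v/3})$, whose asymptotic series diverges. Hence $E\notin\Kc$.

Suppose that $E^{n}$ has length at most $n-1$. Then $E$ and the finitely many functions that exhibit this length solve a triangular linear system over $\Kc$, and so they lie in a Picard--Vessiot extension. The fixed field of its Galois group is $\Kc$ (see \cite[Chapter 1]{PS}). Thus some automorphism $\gamma$ satisfies $\gamma E=E+c$ with a constant $c\neq0$. By induction on $d$, the operator $(\gamma-1)^{d+1}$ annihilates those of our functions that have length at most $d$. But $(\gamma-1)^{n}E^{n}=n!c^{n}\neq0$, a contradiction.
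\end{proof}

\subsection{Evaluation of the Orbital Integrals \label{orbital}}

\begin{prop} \label{ODE}
For $f$ and $\Lambda$ as in Theorem \ref{main} we have \[-4\pi v^{2}\partial_{v}\Oc_{\Lambda}(f)=\Oc_{\Lambda}(\Lc f)+\Nc_{\Lambda}(f)+\Pc_{\Lambda}(f).\]
\end{prop}

\begin{proof}
Set $\theta:=\sum_{\lambda\in\Lambda}\varphi_{k-2}(\lambda,v)$, and enlarge $\Ac$ as in Lemma \ref{tame}. This does not change $\Pc_{\Lambda}(f)$. The heat equation $-4\pi v^{2}\partial_{v}\g_{v}=\nabla^{2}\g_{v}$ and Equation \eqref{Laplace} identify the left hand side with $\int_{Y}f\Lc\theta$. The functions $\Phi_{i}:=\frac{1}{4}(fL_{i}\theta-\theta L_{i}f)$ are tame, and $\sum_{i}L_{i}\Phi_{i}=f\Lc\theta-\theta\Lc f$. By Proposition \ref{residue}, the left hand side minus $\Oc_{\Lambda}(\Lc f)$ equals
\[\frac{\pi}{2}\sum_{\mu\in\Gamma\backslash\Ac}\int_{Y_{\mu}}\sum_{\lambda\in\Lambda}\Res_{t=0}\Big(\big(4\pi v(\lambda,Z)(\lambda,e_{n})f+L_{n}f\big)\varphi_{k-2}(\lambda,v)\Big)[t].\]

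Fix $\lambda$ and $\mu$, and write $x=(\lambda,\mu)$, $A=(\lambda,Z)$, and $B=(\lambda,W)$. Equation \eqref{flow} gives \[(\lambda,Z)[t]=A+xt+Bt^{2}\qquad\text{and}\qquad(\lambda,e_{n})[t]=x+2Bt,\] while the vector $\xi'$ of the other coordinates of $\xi_{\lambda}$ does not depend on $t$.

If $\lambda=\frac{a}{2}\mu$ with $a>0$, then $A$, $B$, and $\xi'$ vanish and $x=-a$. The residue is \[(-a)^{k-2}v^{n/2}e^{-\pi a^{2}v}\big(4\pi a^{2}vf_{\mu,-k}+f^{*}_{\mu,1-k}\big).\] The vector $-\mu$ contributes the same amount, so these terms give $\Nc_{\Lambda}(f)$.

If $\lambda\notin\Rb\mu$ then $A\not\equiv0$, and we substitute $t=Au$ and $s=AB$. By Equation \eqref{pols}, the residue is
\[\sqrt{v}e^{-\pi x^{2}v}\sum_{j\geq0}\Big[P_{k,j}(x,s,v)f_{\mu,-1-j}A^{k-1-j}+P^{*}_{k,j}(x,s,v)f^{*}_{\mu,-1-j}A^{k-2-j}\Big]v^{\frac{n-1}{2}}e^{-\pi v|\xi'|^{2}}.\]
The exponents of $A$ are the weights from Lemma \ref{inherit}. By Equation \eqref{major} we have $s=m+\frac{1}{4}(x^{2}+|\xi'|^{2})$, so multiplying the last Gaussian by a power of $s$ amounts to applying that power of $\mathbf{s}$. For all but finitely many $x$ the shell $\Lambda(\mu,x)$ has positive norm, and the estimates in the proof of Lemma \ref{tame} then depend polynomially on $x$. We may therefore integrate term by term in $x$, and the result is $\Pc_{\Lambda}(f)$.
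\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
The vector $\lambda=0$ gives the additional term. For $\lambda\in L_{m,h}$ set \[\Psi^{\pm}_{\lambda}(z):=\int_{\xi_{\lambda}(z)}^{\pm\infty}F_{\lambda}(z,\xi)\g_{v}(\xi)d\xi.\] Since $L_{z}\xi_{\lambda}=-\lambda(z)$ and $F_{\lambda}(z,\xi_{\lambda}(z))=f(z)\lambda(z)^{k-1}$, we have $f\varphi_{k}(\lambda,v)\frac{dxdy}{y^{2}}=-d(\Psi^{\pm}_{\lambda}dz)$. Let $\Psi_{\lambda}$ equal $\Psi_{\lambda}^{\pm}$ where $\pm\xi_{\lambda}>0$. Then $\Psi_{-\lambda}=(-1)^{k}\Psi_{\lambda}$, and $\sum_{\lambda}\Psi_{\lambda}dz$ converges and is $\Gamma$-invariant.

We apply Stokes' theorem on $Y_{T}$, cut along the geodesics, and with small discs removed around the poles of $f$ and the roots of the $\lambda$. If a pole lies on $c_{\lambda}$, we switch from $\Psi^{-}_{\lambda}$ to $\Psi^{+}_{\lambda}$ along one of the two indented paths, and average over the two choices. There are three kinds of boundary terms.

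Each geodesic contributes the integral, along its part in $Y_{T}$, of
\begin{equation} \label{jump}
\Psi^{+}_{\lambda}-\Psi^{-}_{\lambda}=\int_{\Rb}F_{\lambda}(z,\xi)\g_{v}(\xi)d\xi=\sum_{b}\frac{\partial_{\xi}^{2b}F_{\lambda}(z,0)}{(4\pi v)^{b}b!}.
\end{equation}

Around a point $w$ we expand $\Psi^{\pm}_{\lambda}$ in $\zeta=\frac{z-w}{z-\overline{w}}$ and $\overline{\zeta}$. The integrals over $|\zeta|=\epsilon$ of the terms involving $\overline{\zeta}$ tend to 0 with $\epsilon$. So in the limit we may replace $\overline{z}$ by $\overline{w}$, and the circle contributes $\rho_{w}(\lambda,v)/|\Gamma_{w}|$.

The cusp $\ell$ contributes $\int_{0}^{\alpha_{\ell}}\sum_{\lambda}\Psi_{\lambda}(x+iT)dx$. The polynomials $\lambda$ of degree 2 satisfy $|\xi_{\lambda}|\gg T$ there, and their sum is $O(e^{-cT^{2}})$. Those of degree 1 occur only for $m>0$, and equal $\pm a(z-r)$. By symmetry, the negative sign gives $(-1)^{k}$ times the contribution of the positive sign for $-h$. For $\lambda=a(z-r)$ we have $\xi_{\lambda}=a(x-r)/y$. Unfolding its $\Gamma_{\ell}$-orbit and changing the order of integration, we get
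\[\int_{\Rb}\Psi_{\lambda}(x+iT)dx=\int_{\Rb}\g_{v}(\xi)\int_{r+iT}^{r+T(\xi+ia)/a}F_{\lambda}(z,\xi)dz\,d\xi.\]
We evaluate the inner integral with the primitive \eqref{prim}. The lower endpoint gives exactly the counterterm that turns the integrals of \eqref{jump} into the regularized traces. At the upper endpoint the terms with $\nu>0$ have an exponentially small sum. By Lemma \ref{cuspint}, the constant terms of the others add up to $C_{\ell,m,h}$.

The constant polynomials $\lambda=\beta$ occur only for $m=0$, and have $\xi_{\lambda}=\beta/y$. Substituting $\xi=\beta/y$ in $\Psi_{\lambda}$, we write their contribution as
\[\alpha_{\ell}\sum_{l}c_{\ell}(0,l)\int_{0}^{T}\sum_{\beta\neq0}\beta^{k}\g_{v}(\beta/y)\frac{dy}{y^{l+2}}.\]
By Poisson summation, the inner sum is a multiple of $y^{k+1}$ plus a bounded function as $y\to\infty$. The constant term in $T$ is therefore the constant term at $s=0$ of the integral over $(0,\infty)$ with $y^{-s}$ inserted. For large $\Re s$ this integral can be computed term by term, and we obtain $C_{\ell,0,h}+(-1)^{k}C_{\ell,0,-h}$.
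\end{proof}

\end{document}
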